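\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\unl}{unl}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\idoc}{idoc}
\DeclareMathOperator{\rlm}{rlm}
\DeclareMathOperator{\lel}{lel}
\DeclareMathOperator{\one}{ones}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nld}{nld}
\DeclareMathOperator{\lev}{lev}
\newcommand{\sn}{\mathfrak{S}_n}

\title{Short Proofs of Two Joint Distributions on Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two central results of Stanley
and Yin on parking functions: a four-variable recurrence shared with labelled
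trees, and the ``master formula'' for leading elements, 1's and unlucky cars.
Both proofs start by fixing the parking outcome. The new observation is that
one may then weight each car by how many earlier cars \emph{preferred} its
desired spot, instead of by whether an earlier car is \emph{parked} there.
This makes the weight symmetric, and one rotation argument gives the master
formula.
\end{abstract}

\maketitle

\section{Introduction}

Stanley and Yin \cite{SY} determined several joint distributions of statistics
on parking functions. They do not name a main theorem, but two results are
central: a recurrence that matches four parking statistics with four tree
statistics \cite[Thm.~2.1]{SY}, and the identity they call their master
formula \cite[Thm.~4.2]{SY}. We prove both at full strength. Theorem numbers,
and all comments on their proofs, refer to the arXiv version of June 2023.

The setting is that of Konheim and Weiss \cite{KW}. Cars $1,\dots,n$ enter, in
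this order, a one-way street whose spots form the set $[n]=\{1,\dots,n\}$. Car
$k$ prefers spot $a_k$ and takes the first empty spot $j\geq a_k$. If every
car finds a spot, then $\pi=(a_1,\dots,a_n)$ is a \emph{parking function}, and
we write $\pi\in\PF(n)$. Equivalently, for each $i\in[n]$ at least $i$ entries
of $\pi$ are at most $i$, so the order of the entries does not affect
membership in $\PF(n)$. Pollak counted parking functions by closing the street
into a circle and rotating the preferences (see \cite{FR}), a device that we
use once.

A \emph{tree} has vertex set $\{0,1,\dots,n\}$ and root $0$. For a permutation
$c=c_1\cdots c_n\in\sn$, let $\des(c)$ count the indices $i$ with
$c_i>c_{i+1}$, and let $\rlm(c)$ count the right-to-left maxima, the letters
with no larger letter to their right. The statistics are as follows.

\begin{itemize}
\item Parking outcome: $\oc(\pi)=b_1\cdots b_n$, where car $k$ ends in spot
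$b_k$. The word $c=\oc(\pi)^{-1}$ lists the cars along the street. Put
$\idoc(\pi)=\des(c)$ and $\rlm(\pi)=\rlm(c)$.

\item Displacement and unluckiness: $\dis(\pi)=\sum_k(b_k-a_k)$ and
$\unl(\pi)=\#\{k\colon b_k>a_k\}$. Gessel and Seo \cite{GS} found the
distribution of $\unl$.

\item Leading elements and 1's: $\lel(\pi)=\#\{k\colon a_k=a_1\}$ and
$\one(\pi)=\#\{k\colon a_k=1\}$. Wagner, Yan and Yin \cite{WYY} extended the
formula for this pair and explained its symmetry bijectively.

\item Inversions and non-leaders: if $d_v$ descendants of the vertex $v\neq0$
have smaller labels than $v$, then $\inv(T)=\sum_v d_v$ and
$\nld(T)=\#\{v\colon d_v>0\}$. Kreweras \cite{Kr} showed that $\inv$ and
$\dis$ are equidistributed.

\item Leaves and root degree: $\lev(T)$ counts the childless vertices of $T$,
and $\deg_T(0)$ counts the children of $0$.
\end{itemize}

Section~\ref{sec:hook} treats the recurrence. Stanley and Yin derive it twice,
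by decomposing parking functions and by decomposing trees. The bijections of
Knuth \cite[\S6.4]{Kn} and Shin \cite{Sh} relate the two families directly,
using an algorithm that relabels a tree. We follow their route through
decreasing trees, but replace the algorithm by an average, and then only
permutations need to be decomposed. The ingredients of this proof are known,
and the saving is modest.

Our main simplification is in Section~\ref{sec:circle}. The natural way to
count 1's is to fix them and rotate the other entries, but this changes
$\unl$. The only earlier proof of the full master formula that we know, the
one in \cite{SY}, instead reorders the cars and computes conditional
probabilities in two separate cases, and it needs further justification
(Remark~\ref{rk:compare}). We replace unluckiness by a weight that the
rotation preserves. No conditioning is then needed, and one computation gives
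both products in the formula.

\section{A hook formula for trees and parking functions}\label{sec:hook}

Both of our proofs use the familiar description of the parking functions with
a given outcome; see \cite[Exercise~5.49]{EC2} and \cite[\S5]{Na}.

\begin{lemma}\label{lem:box}
Let $b\in\sn$, and let $I_k$ be the longest interval of integers that ends at
$b_k$ and is contained in $\{b_1,\dots,b_k\}$. The set of parking functions
with outcome $b$ is $I_1\times\cdots\times I_n$.
\end{lemma}

\begin{proof}
If the first $k-1$ cars occupy $b_1,\dots,b_{k-1}$, then car $k$ stops at
$b_k$ exactly when $a_k\leq b_k$ and the spots $a_k,\dots,b_k-1$ are all
occupied.
\end{proof}

Let $P_0=Q_0=1$, and for $n\geq1$ let
\[
P_n(w)=\sum_{\pi\in\PF(n)}x^{\unl(\pi)}y^{\dis(\pi)}z^{\idoc(\pi)}w^{\rlm(\pi)},
\qquad
Q_n(w)=\sum_{T}x^{\nld(T)}y^{\inv(T)}z^{\lev(T)-1}w^{\deg_T(0)},
\]
where the dependence on $x,y,z$ is left implicit. Put
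$g(h)=1+xy+\cdots+xy^{h-1}$, so $g(1)=1$. The \emph{hook} of a letter $k$ in a
permutation $c$ is the longest string of consecutive letters that ends with
$k$ and contains nothing larger than $k$. Denote its length by $h_k(c)$.

\begin{theorem}\label{thm:hook}
For $n\geq1$,
\begin{equation}\label{eq:hook}
P_n(w)=Q_n(w)=\sum_{c\in\sn}z^{\des(c)}w^{\rlm(c)}\prod_{k=1}^n g(h_k(c)).
\end{equation}
Consequently $P_n$ and $Q_n$ both satisfy the recurrence of
\textup{\cite[Thm.~2.1]{SY}}:
\begin{equation}\label{eq:rec}
P_n(w)=g(n)\,wP_{n-1}(1)
+\sum_{i=0}^{n-2}\binom{n-1}{i}g(i+1)\,zw\,P_i(1)P_{n-i-1}(w).
\end{equation}
\end{theorem}

\begin{proof}
(a) \emph{Parking functions.} Fix the outcome $c^{-1}$. By
Lemma~\ref{lem:box}, the displacement of car $k$ ranges freely over
$0,\dots,|I_k|-1$, and $|I_k|=h_k(c)$. This gives \eqref{eq:hook} for $P_n$.

(b) \emph{Trees.} Fix a tree, and let $h_v$ be the size of the subtree rooted
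at a non-root vertex $v$. Permute the nonzero labels uniformly at random. The
result is uniform on an $\sn$-orbit $O$ of trees. Reshuffling the labels
within the subtree at $v$ makes $d_v$ uniform on $\{0,\dots,h_v-1\}$ and
changes no $d_u$ outside that subtree. Taking ancestors before descendants, we
see that the $d_v$ are independent and uniform. Hence
\[
\sum_{T\in O}x^{\nld(T)}y^{\inv(T)}=\frac{|O|}{\prod_v h_v}\prod_v g(h_v),
\]
and $|O|/\prod_v h_v$ is the number of \emph{decreasing} trees in $O$, those
with $d_v=h_v-1$ for all non-root $v$. Since leaves and root degree are
constant on $O$,
\[
Q_n(w)=\sum_{T\text{ decreasing}}z^{\lev(T)-1}w^{\deg_T(0)}\prod_v g(h_v).
\]

List the non-root vertices of a decreasing tree in postorder, visiting larger
siblings first, and call the resulting word $c$. The subtree at $v$ forms a
string of letters $\leq v$ that ends with $v$. The letter before this string,
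if any, is a larger sibling of $v$ or of an ancestor of $v$, so it exceeds
$v$. Thus the subtrees are exactly the hooks, and $c$ determines the tree.
There are $n!$ decreasing trees, as each $v$ chooses its parent from
$\{0,v+1,\dots,n\}$, so we have a bijection onto $\sn$. The leaves have hooks
of length one, so they are $c_1$ and the letters $c_{i+1}<c_i$. The children
of $0$ lie in no hook but their own, so they are the right-to-left maxima.
This gives \eqref{eq:hook} for $Q_n$.

(c) \emph{The recurrence.} Write $c=\alpha\,n\,\beta$, where the $i$ letters
of $\alpha$ can be chosen in $\binom{n-1}{i}$ ways. The hook of $n$ has length
$i+1$, and the other hooks are those of $\alpha$ and $\beta$. Also
$\rlm(c)=1+\rlm(\beta)$, and $\des(c)=\des(\alpha)+\des(\beta)+1$, with the
final $1$ omitted if $\beta$ is empty. So \eqref{eq:hook} implies
\eqref{eq:rec}.
\end{proof}

\begin{remark}
The independence used in (b) underlies the hook formulas of Bj\"orner and Wachs
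\cite{BW} for inversions and of Gessel and Seo \cite{GS} for leaders. The
bijection in (b) is the classical one of \cite[\S1.5]{EC1}, in the form used
by Shin \cite{Sh}.
\end{remark}

\begin{remark}
The probabilistic version \cite[Thm.~2.1$'$]{SY} follows in the same way.
There a blocked car searches forward with probability $p$ and backward with
probability $1-p$. For a fixed outcome, car $k$ contributes
$p\,g(h_k)+(1-p)g(h'_k)$, where $h'_k$ is its hook length in the reversal of
$c$. Step (c) then gives \eqref{eq:rec} with $g(i+1)$ replaced by
$p\,g(i+1)+(1-p)g(n-i)$ for $0\leq i\leq n-1$.
\end{remark}

\section{Circular symmetry and the master formula}\label{sec:circle}

Given a word $a=(a_1,\dots,a_n)\in[n+1]^n$, mark the letter $a_1$ by $x$ and
the letter $1$ by $y$. Let $u_j$ be the product of the marks on the letter
$j$. Thus $u_j=1$ for $j\notin\{1,a_1\}$, and $u_1=xy$ if $a_1=1$. Define
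\[
f_j(0)=u_j,\qquad f_j(m)=u_jz+(m-1)(z-1)\quad\text{for }m\geq1.
\]
For an unmarked letter this is $f_j(m)=1+m(z-1)$ for all $m\geq0$.

The monomial $x^{\lel(\pi)}y^{\one(\pi)}z^{\unl(\pi)}$ is a product over the
cars: a car that prefers spot $j$ contributes $f_j(e)$, where $e\in\{0,1\}$ is
the number of earlier cars \emph{parked at} $j$. Let $W$ be the same product
with $e$ replaced by the number of earlier cars that \emph{prefer} $j$. This
makes sense for every word $a$. If $j$ occurs $N_j$ times in $a$, then
\[
W(a)=\prod_{j=1}^{n+1}\ \prod_{m=0}^{N_j-1}f_j(m).
\]
So $W$ is invariant under permuting the positions $2,\dots,n$, and under
permuting the letters $2,\dots,n+1$ (the mark $x$ moves with $a_1$).

\begin{lemma}\label{lem:exchange}
We have
\[
\sum_{\pi\in\PF(n)}x^{\lel(\pi)}y^{\one(\pi)}z^{\unl(\pi)}
=\sum_{\pi\in\PF(n)}W(\pi).
\]
\end{lemma}

\begin{proof}
We show that the sums agree on each set $I_1\times\cdots\times I_n$ of
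Lemma~\ref{lem:box}. On this set $a_1=b_1$, so the marks are fixed. Choose
$a_1\in I_1,\dots,a_{k-1}\in I_{k-1}$, and suppose that $m_j$ of these $k-1$
cars prefer spot $j$ while $e_j$ of them are parked there. Then
\[
f_j(m_j)-f_j(e_j)=(z-1)(m_j-e_j).
\]
This is clear for unmarked $j$. It holds for $j=1$ and $j=a_1$ because there
$m_j$ and $e_j$ are both zero or both positive.

When car $k$ arrives, the last spot of $I_k$ is empty, and so is the spot just
before $I_k$, if there is one. No earlier car has preferred or passed an empty
spot, so an earlier car prefers a spot in $I_k$ if and only if it is parked in
$I_k$. Hence $\sum_{j\in I_k}(m_j-e_j)=0$, and
\[
\sum_{j\in I_k}f_j(m_j)=\sum_{j\in I_k}f_j(e_j).
\]
The right side depends only on $b$ and $k$; call it $K_k$. Summing over $a_n$,
then over $a_{n-1}$, and so on, we find that either weight has total
$K_1\cdots K_n$.
\end{proof}

For example, take $x=y=1$. The parking functions with outcome $123$ are
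$111$, $112$, $113$, $121$, $122$, $123$. Their weights $z^{\unl}$ are
$z^2,z^2,z,z,z,1$, and their weights $W$ are $z(2z-1),z,z,z,z,1$. Both lists
add up to $2z^2+3z+1$.

Next comes Pollak's argument with the 1's held fixed, a form also used in
\cite[Lemma~4.5]{SY}.

\begin{lemma}\label{lem:rotate}
Let the cycle $\rho=(2,3,\dots,n+1)$ act on the letters of $a\in[n+1]^n$. Then
$\rho^r(a)\in\PF(n)$ for exactly $\one(a)$ values of $r\in\{0,\dots,n-1\}$.
\end{lemma}

\begin{proof}
Let the cars that prefer spot $1$ enter last; they always find room. So $a$ is
a parking function if and only if the other cars, parked on a circle with
spots $2,\dots,n+1$, leave spot $n+1$ empty. They leave $\one(a)$ spots empty,
and $\rho$ rotates these spots.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.2]{SY}}]\label{thm:master}
For $n\geq2$,
\begin{multline*}
\sum_{\pi\in\PF(n)}x^{\lel(\pi)}y^{\one(\pi)}z^{\unl(\pi)}\\
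=xy\left((n-1)\prod_{i=1}^{n-2}\bigl(xz+yz+(i-1)z+n-i\bigr)
+(xyz+1)\prod_{i=1}^{n-2}\bigl(xyz+iz+n-i\bigr)\right).
\end{multline*}
\end{theorem}

\begin{proof}
Call the left side $M$, and let $S_{st}$ be the sum of $W$ over all words in
$[n+1]^n$ that begin with $s,t$. Since $\rho$ preserves $W$,
Lemmas~\ref{lem:exchange} and~\ref{lem:rotate} give
\[
nM=\sum_{a\in[n+1]^n}\one(a)\,W(a)=\sum_{k=1}^n\ \sum_{a\colon a_k=1}W(a).
\]
By the symmetries of $W$, the inner sum is $S_{11}+nS_{12}$ for $k=1$ and
$S_{11}+nS_{21}$ for each $k\geq2$. Therefore
\begin{equation}\label{eq:three}
M=(n-1)S_{21}+S_{11}+S_{12}.
\end{equation}

The prefixes $21$, $11$ and $12$ have weights $xy$, $xy\cdot xyz$ and $xy$.
Extend any of them one letter at a time. Suppose the current word has length
$i+1$, where $1\leq i\leq n-2$, and contains $m_j$ copies of $j$. Every marked
letter has already appeared, so appending $j$ multiplies the weight by
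$f_j(m_j)=1+m_j(z-1)+(u_j-1)z$. The sum of these factors over $j\in[n+1]$ is
\[
n+1+(i+1)(z-1)+z\sum_j(u_j-1)=
\begin{cases}
xz+yz+(i-1)z+n-i&\text{if }a_1=2,\\
xyz+iz+n-i&\text{if }a_1=1,
\end{cases}
\]
whatever letters were appended before. Taking the product over $i$ and
substituting in \eqref{eq:three} proves the theorem.
\end{proof}

\begin{remark}
For $x=y=1$ and $z\geq1$, the weight $W$ is that of a P\'olya urn, and its
symmetry in the positions is the classical exchangeability of the draws. The
closest result to Lemma~\ref{lem:exchange} that we know is due to Avila,
Ferroni and Morales \cite[Thm.~1.1]{AFM}. They show that the Ehrhart
polynomial of a Pitman--Stanley polytope, which is also a sum of products of
rising factorials, enumerates lucky cars in a modified parking protocol after
a change of basis.
\end{remark}

\begin{remark}\label{rk:compare}
In the case $a_1\neq1$, the argument in \cite{SY} moves the first car that
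prefers spot $1$ into second place. It then takes each later car to prefer
spot $1$ with probability $1/(n+1)$. This is not literally true. For $n=4$
there are $75$ parking functions with $a_1\neq1$. After the move, the third
car prefers spot $1$ only for those of the form $(s,1,1,t)$ with
$s\in\{2,3,4\}$, $t\in[4]$ and $(s,t)\neq(4,4)$. The probability is thus
$11/75$ rather than $1/5$. The issue does not arise in \eqref{eq:three},
where all letters after the second are unrestricted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFM} Avila, N., Ferroni, L., Morales, A.H.: Luck and magic for
Pitman--Stanley polytopes and parking functions. arXiv: 2603.19194 (2026).

\bibitem{BW} Bj\"orner, A., Wachs, M.L.: $q$-Hook length formulas for forests.
\textit{J. Combin.\ Theory Ser.~A} 52: 165--187 (1989).

\bibitem{FR} Foata, D., Riordan, J.: Mappings of acyclic and parking
functions. \textit{Aequationes Math.}\ 10: 10--22 (1974).

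\bibitem{GS} Gessel, I.M., Seo, S.: A refinement of Cayley's formula for
trees. \textit{Electron.\ J. Combin.}\ 11(2): Research Paper 27 (2006).

\bibitem{Kn} Knuth, D.E.: The Art of Computer Programming, Volume 3: Sorting
and Searching. Second edition. Addison-Wesley, Reading (1998).

\bibitem{KW} Konheim, A.G., Weiss, B.: An occupancy discipline and
applications. \textit{SIAM J. Appl.\ Math.}\ 14: 1266--1274 (1966).

\bibitem{Kr} Kreweras, G.: Une famille de polyn\^omes ayant plusieurs
propri\'et\'es \'enum\'eratives. \textit{Period.\ Math.\ Hungar.}\ 11:
309--320 (1980).

\bibitem{Na} Nadeau, P.: Bilateral parking procedures. arXiv: 2602.17210
(2026).

\bibitem{Sh} Shin, H.: A new bijection between forests and parking functions.
arXiv: 0810.0427 (2008).

\bibitem{EC1} Stanley, R.P.: Enumerative Combinatorics, Volume 1. Second
edition. Cambridge University Press, Cambridge (2012).

\bibitem{EC2} Stanley, R.P.: Enumerative Combinatorics, Volume 2. Cambridge
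University Press, Cambridge (1999).

\bibitem{SY} Stanley, R.P., Yin, M.: Some enumerative properties of parking
functions. arXiv: 2306.08681 (2023). Published in \textit{Comb.\ Theory} 5(4):
\#13 (2025).

\bibitem{WYY} Wagner, S., Yan, C.H., Yin, M.: Distribution of new statistics
of parking functions and their generalizations. arXiv: 2507.20495 (2025).

\end{thebibliography}
\end{document}
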